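# History-Independent Dynamic Connectivity in Subpolynomial Time

Claude

*Autonomous unpublished manuscript*

## Abstract

A data structure is strongly history independent if its memory is a function of its current contents and a random seed. Fast connectivity structures with this property have long been known for forests. We give the first one for general graphs with subpolynomial update and query time. Each edge insertion or deletion takes $2^{O(\sqrt{\log n\log\log n})}$ expected time, without amortization, and each query takes $O(\sqrt{\log n/\log\log n})$ expected time. The structure uses near-linear space and has one-sided, inverse-polynomial error. For this update time, and for larger ones, its query time matches the cell-probe lower bound for structures that need not hide their history.

The main tool is a canonical compression of bounded-degree graphs. It shrinks a graph by a prescribed factor and preserves its large components. One change to its input causes only polylogarithmically many changes to its output, whatever the factor.

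## 1 Introduction

Connectivity is the most basic property that one can maintain in a changing graph, and many dynamic algorithms use it as a subroutine. In the fully dynamic version of the problem, an undirected graph $G$ on $n$ fixed vertices is subject to three operations:

- **Insert**$(u,v)$ adds the edge $\{u,v\}$.
- **Delete**$(u,v)$ removes the edge $\{u,v\}$.
- **Connected**$(u,v)$ reports whether a path joins $u$ and $v$.

The memory of a data structure usually reveals more than its current contents. It may show the order in which edges arrived, or retain traces of edges that were deleted. *Strong history independence*, defined by Naor and Teague [24], forbids such leaks even to an observer who inspects the memory repeatedly. For structures whose operations can be undone, it amounts to *unique representation*: once the random seed is fixed, each state has exactly one memory image [14]. Quantum walks need the same property, so that different routes to one state can interfere [3]. Hamoudi, Tanasa and Teganahally Sridhara [13] recently remarked on how few suitable data structures are available.

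Efficient uniquely represented structures exist for ordered sets [27], for hash tables [5] and, by the work of Acar et al. [1], for dynamic forests. General graphs are harder, because a deleted tree edge may need a replacement. The fast algorithms for finding one all make choices that depend on the past. The amortized algorithms [8, 15, 16, 17] store edge levels that record earlier searches. The worst-case algorithm of Kapron, King and Mountjoy [18] keeps the forest edges that it happened to find. The recent polylogarithmic worst-case algorithms of Meierhans, Probst Gutenberg and Yeh [22, 23] prune expanders in response to deletions and rebuild on a schedule.

The linear sketches of Ahn, Guha and McGregor [2] are uniquely represented and have polylogarithmic update time, but decoding them takes near-linear time. One might also try to make the topology trees of Frederickson [11] and the sparsification of Eppstein et al. [10] canonical, which would at best give their update time of about $\sqrt n$. We know of no published uniquely represented structure for general graphs in which both updates and queries take sublinear time.

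This leaves a basic question: ***can connectivity be maintained in subpolynomial time without remembering the past?*** A second question is quantitative: ***does history independence worsen the trade-off between update time and query time?***

We answer the first question positively. For every integer $H$ with $\sqrt{\log n\log\log n}\le H\le\log n$, we give a uniquely represented Monte Carlo structure with update time $2^{O(H)}$ and query time $O(\log n/H)$ (Theorem 6.1). It also maintains the number of components, which gives similar results for bipartiteness and for the approximate weight of a minimum spanning forest.

The result answers the second question negatively throughout this range. Pătrașcu and Demaine [26] proved that the update and query times of any connectivity structure satisfy $t_q\log(t_u/t_q)=\Omega(\log n)$, even with amortization and inverse-polynomial error. Update time $2^{O(H)}$ therefore forces query time $\Omega(\log n/H)$. We do not reach polylogarithmic update time, and that case remains open.

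Section 2 fixes notation and Section 3 outlines the construction. Longer proofs are in the appendix.

## 2 Preliminaries

**Model.** We use a word RAM with $\Theta(\log n)$-bit words and assume that $n$ is sufficiently large. An upper bound $M$ on the number of edges is given at initialization, when a random *seed* is drawn. A structure is *uniquely represented* if, between operations, its memory is a function of the seed and the current graph. Scratch memory is erased at the end of each operation. Time and error bounds refer to operation sequences chosen independently of the seed.

The notation $\tilde O$ hides factors polylogarithmic in $n$. *With high probability* (whp) means with probability at least $1-n^{-c}$, for any prescribed constant $c$.

**Port Graphs.** A *port graph* $J$ has labeled vertices, and each vertex $v$ has four *ports* $(v,0),\dots,(v,3)$. Its edges are pairwise disjoint pairs of ports. Loops and parallel edges are allowed. The distance between two port graphs is
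$$\|J-J'\|=|V(J)\,\triangle\, V(J')|+|E(J)\,\triangle\, E(J')|.$$

Two permutations $a,b$ of a set $X$ define a port graph $\Gamma(a,b)$ on $X$. For each $x\in X$, it has the edges $\{(x,0),(a(x),1)\}$ and $\{(x,2),(b(x),3)\}$.

**Permutations.** We identify a permutation $f$ with its set of *arcs* $(x,f(x))$. For permutations $f$ and $f'$, possibly of different sets, $\delta(f,f')$ is the number of arcs that belong to exactly one of them.

If $f$ permutes $X$ and $Y$ is any set, the *induced permutation* $f[Y]$ of $X\cap Y$ sends $x$ to the first of $f(x),f^2(x),\dots$ that lies in $Y$. In other words, it erases the elements outside $Y$ from the cycles of $f$. Neither composing nor inducing amplifies differences.

**Lemma 2.1.** *Let $f,g$ permute $X$, let $f',g'$ permute $X'$, and let $Y$ be any set. Then*
$$\delta(g\circ f,\;g'\circ f')\le\delta(f,f')+\delta(g,g'),\qquad \delta(f[Y],f'[Y])\le\delta(f,f').$$

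*Proof.* Each arc of $g\circ f$ comes from one arc of $f$ and one arc of $g$, and no arc is used twice. If those two arcs belong to $f'$ and $g'$ respectively, the composite arc belongs to $g'\circ f'$.

Similarly, the arcs of $f[Y]$ come from arc-disjoint paths of $f$ whose ends are in $Y$ and whose interiors are outside $Y$. If such a path is contained in $f'$, it gives the same arc of $f'[Y]$. Exchanging the primed and unprimed permutations and adding the counts proves both bounds. ∎

**Known Results.** Our upper bound uses three published results.

**Fact 2.2** (Karger and Stein [20]). *Let a connected multigraph have $t\ge2$ vertices and minimum cut value $\kappa$. For each integer $k\ge1$, it has at most $t^{2k}$ cuts of value at most $k\kappa$.*

**Fact 2.3** (Blelloch and Golovin [5]). *There is a dictionary that stores up to $R$ records, each of $O(1)$ words, in $O(R)$ words. Each operation takes $O(1)$ expected time. Its memory depends only on its random hash function and the current set of records.*

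**Fact 2.4** (Pagh and Pagh [25]). *For $n\le k\le n^{O(1)}$, a random function on $O(\log n)$-bit strings can be built in $\tilde O(k)$ time, stored in $O(k)$ words and evaluated in $O(1)$ time, with the following guarantee. On any fixed set of at most $k$ arguments, its values are within total variation distance $n^{-c}$ of independent uniform values, for any prescribed constant $c$.*

## 3 Technical Overview

**Contracting and Sparsifying.** Like the core graph algorithms [22, 23], we alternate two steps. We contract a forest whose trees have at least $s$ vertices, and then we reduce the number of edges between the trees. If one change at a level causes $B$ changes at the next, an update costs roughly $\mathrm{poly}(s)\cdot B^{\log n/\log s}$. We need $B$ to be far smaller than $s$, and both steps must be functions of the current graph and the seed.

For the contraction, we merge trees greedily until every edge between two trees is *blocked* by a size condition. The term, and this form of maximality, are taken from the blocked cluster forest of De Man et al. [8]. Their condition caps the size of the merged cluster. Ours blocks an edge only when both of its trees are already large. Cutting off the growth of spanning tree fragments at a threshold is classical [12]. With a fixed edge order, the resulting forest is canonical and changes by at most three edges per edge update.

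The sparsification is the difficult step. Sampling edges loses small cuts. Recovering those cuts through a canonical spanning forest leads back to the search for a particular replacement edge. In addition, a single update can split a tree, and thereby change which tree holds the endpoints of arbitrarily many edges.

**Shuffling Instead of Searching.** We never search for a replacement edge. Each port receives polylogarithmically many *tokens*, and two permutations of the tokens describe the graph. The first, $\tau$, follows the Euler tour of each tree. The second, $\sigma$, crosses the edges. We repeatedly erase a random half of the tokens from the cycles of both permutations, as in a skip list [27].

A large cut survives this erasure. A small cut is in danger when a cycle of $\sigma$ crosses it and returns at once, since the tokens between the two crossings may all be erased. Before each erasure, we therefore divide the Euler tours into *pools* of polylogarithmic size and shuffle the heads of the arcs of $\sigma$ within each pool. This changes no cut between trees. However, a pool is much larger than a small cut, so a cycle that has just crossed the cut is now unlikely to return soon. As a result, a small cut loses only a small additive amount in each round.

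The construction is stable because changes add over the rounds. An update alters the Euler tours in a few places, so in each round it alters few pools. By Lemma 2.1, later rounds do not amplify these alterations. Thus $B$ is polylogarithmic for every compression factor that we use.

**Earlier Techniques.** Erasing a token is a splitting-off operation in an Eulerian graph [21]. Random pairings of incoming and outgoing edges appear in the Laplacian solver of Cohen et al. [7], and shortcuts of random walks to sampled terminals appear in the dynamic sparsifiers of Durfee et al. [9]. Our pools are delimited by local minima, as in content-dependent chunking [4]. The union bound over cuts follows Karger [19], and the update procedure is a form of change propagation [1].

## 4 The Blocked Forest

Fix a threshold $s$. A tree or component is *small* if it has fewer than $s$ vertices, and *large* otherwise. Order all possible edges lexicographically by their ports. For a port graph $J$, let $J_{<e}$ be the spanning subgraph formed by the edges that precede $e$.

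**Definition 4.1** (Blocked Forest). Start with every vertex of $J$ as its own tree, and scan the edges in order. An edge between two different trees is *blocked* if both trees are large. Add every edge that joins two different trees and is not blocked. The result is the *blocked forest* $F(J)$.

Although the scan is global, its outcome can be determined locally.

**Lemma 4.2.** *An edge $e$ belongs to $F(J)$ if and only if one of its endpoints lies in a small component of $J_{<e}$ that does not contain the other endpoint. The small trees of $F(J)$ span exactly the small components of $J$.*

In particular, every tree inside a large component is large. The forest also changes very little under an update.

**Lemma 4.3.** *Inserting or deleting one edge of $J$ changes at most three edges of $F(J)$. They can be found in $\tilde O(s^2)$ time.*

Both lemmas are proved in Appendix A.1.

## 5 A Stable Compression

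Fix an integer $H$ with $\sqrt{\log n\log\log n}\le H\le\log n$ and a sufficiently large constant $C$. Set
$$\ell=\lceil C\log n\rceil,\qquad \lambda=2H\ell,\qquad D=1024\lambda^2\ell,\qquad s=2^HD.$$
All parameters except $s$ are polylogarithmic. Our probability bounds are for port graphs with at most $n^2$ vertices.

### 5.1 The Construction

**Tokens.** Each port $p$ of $J$ carries the tokens $(p,1),\dots,(p,\lambda)$. Let $X_0$ be the set of all tokens.

For each possible token label and each round $h=0,\dots,H-1$, the seed supplies a fair *coin*, an $\ell$-bit *priority* and an $\ell$-bit *key*. In this section all these values are independent and uniform. Ties are broken by label. The set $X_{h+1}$ consists of the tokens of $X_h$ whose coin in round $h$ shows heads.

**The Two Permutations.** If $\{p,q\}$ is an edge of $J$, let $\sigma_0$ exchange $(p,i)$ and $(q,i)$ for every $i$. It fixes the tokens of unused ports.

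To define $\tau_0$, first arrange the $4\lambda$ tokens of each vertex in a cycle, in lexicographic order. Then, for each edge $\{p,q\}$ of $F(J)$, exchange the successors of $(p,\lambda)$ and $(q,\lambda)$. Since $F(J)$ is a forest, each exchange merges two cycles. Hence $\tau_0$ has exactly one cycle for each tree.

**Pools.** Suppose that $\tau_h$ and $\sigma_h$ permute $X_h$. A token $x$ is a *leader* in round $h$ if it has the smallest priority in $\{\tau_h^i(x):|i|\le D\}$. Every cycle of $\tau_h$ has a leader. A *pool* consists of a leader and the tokens that follow it, up to but excluding the next leader.

Each pool lies within one tree. Distinct leaders are more than $D$ steps apart, so every pool on a cycle of length greater than $D$ has more than $D$ tokens.

The *shuffle* $\pi_h$ sends the $i$-th token of each pool to the token with the $i$-th smallest key in that pool. Algorithm 1 defines the compression $\Phi(J)$.

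> **Algorithm 1: Compress$(J)$**
>
> 1. Compute $F(J)$, $\tau_0$ and $\sigma_0$.
> 2. For $h=0,\dots,H-1$:
>    - Compute the pools of $\tau_h$ and the shuffle $\pi_h$.
>    - Set $\tau_{h+1}=\tau_h[X_{h+1}]$ and $\sigma_{h+1}=(\pi_h\circ\sigma_h)[X_{h+1}]$.
> 3. Return $\Phi(J)$, the restriction of $\Gamma(\tau_H,\sigma_H)$ to the tokens in large components of $J$.

**Names and Pointers.** For a vertex $v$ in a small component, $\mathrm{name}(v)$ is the least label in that component. For a vertex $v$ in a large component, $\mathrm{up}(v)$ is the first token of $X_H$ on the walk along $\tau_0$ that starts at the first token of $v$. If there is no such token, then $\mathrm{up}(v)=\bot$.

The next definition collects the routine properties of the random choices.

**Definition 5.1** (Regularity). The graph $J$ is *regular* for the seed if the following hold.

1. In each round, all priorities are distinct and all keys are distinct.
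2. Every tree $T$ has at most $8\lambda2^{-H}\max(|T|,s)$ tokens in $X_H$, where $|T|$ is its number of vertices. Every large tree has more than $D$ tokens in $X_H$.
3. Every pool has at most $7D\ell$ tokens.
4. For each $h<H$, any $\ell$ distinct consecutive tokens on a cycle of $\tau_h$ or of $\pi_h\circ\sigma_h$ include a token of $X_{h+1}$.
5. Any $2^H\ell$ distinct consecutive tokens on a cycle of $\tau_0$ include a token of $X_H$.

**Lemma 5.2.** *A fixed $J$ is regular whp. If $J$ is regular, then no pointer is $\bot$, and $|V(\Phi(J))|\le2^{-H/2}|V(J)|$.*

The proof is in Appendix A.2.

### 5.2 Preserving Connectivity

Fix a large component $K$ of $J$. For a set $S$ of trees in $K$, let $c_h(S)$ be the number of tokens $x\in X_h$ such that $x$ lies in $S$ and $\sigma_h(x)$ does not. We maintain the following lower bound.

**Invariant 5.3** (Cut Invariant). *Every nonempty proper subset $S$ of the trees of $K$ satisfies $c_h(S)\ge\lambda-h\ell$.*

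The invariant holds for $h=0$, because some edge of $J$ leaves $S$. The central lemma bounds the effect of one round on one cut.

**Lemma 5.4.** *Condition on all choices in the rounds before $h$ and on the priorities of round $h$. Suppose that every tree of $K$ has more than $D$ tokens in $X_h$, and that $\pi_h$ permutes the pools uniformly and independently. Fix $S$, and let $z=c_h(S)$.*

1. *If $z\ge8\lambda$, then $\Pr[c_{h+1}(S)<\lambda]\le e^{-z/32}$.*
2. *If $z<8\lambda$, then $\Pr[c_{h+1}(S)<z-\ell]\le(16\lambda+1)2^{-\ell}$.*

Together with Fact 2.2, this preserves the invariant through all $H$ rounds. Since $\lambda-H\ell>0$, no component falls apart.

**Lemma 5.5.** *For every seed, tokens that are connected in $\Phi(J)$ come from the same component of $J$. For a fixed $J$, whp the tokens of $X_H$ in each large component of $J$ form exactly one component of $\Phi(J)$.*

Both proofs are in Appendix A.3.

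### 5.3 Updating the Compression

We now compare two graphs under the same seed.

**Lemma 5.6.** *There is a number $B=O(\log^9n)$ such that, whenever $J$ and $J'$ are both regular,*
$$\|\Phi(J)-\Phi(J')\|\le B\,\|J-J'\|.$$

The *trace* of $J$ consists of $J$, the forest $F(J)$, the permutations $\tau_h,\sigma_h,\pi_h$ and their inverses, all names and pointers, and the number of small components. We represent it as a set of records, one for each table entry. Records refer to objects by label and never by memory address. The trace has $\tilde O(|V(J)|+1)$ records and is determined by $J$ and the seed.

**Lemma 5.7.** *Suppose we have dictionary access to the trace of $J$, and a list of the $d$ differences between $J$ and $J'$. Then we can list the differences between their traces and between $\Phi(J)$ and $\Phi(J')$. This takes $\tilde O(s^2d)$ steps if both graphs are regular. For every seed, it takes time polynomial in $n$ and the sizes of the graphs.*

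These lemmas are proved in Appendix A.4.

## 6 History-Independent Connectivity

### 6.1 The Hierarchy

**The First Level.** Let $X$ contain the ordered pairs $(u,v)$ and $(v,u)$ for each edge $\{u,v\}$ of $G$. Let $a(u,v)=(u,v')$, where $v'$ follows $v$ in the cyclic sorted order of the neighbors of $u$. Let $b(u,v)=(v,u)$, and set $J_0=\Gamma(a,b)$.

The components of $J_0$ correspond to the components of $G$ that contain an edge. The graph $J_0$ has at most $2M\le n^2$ vertices, and an update to $G$ changes it by $O(1)$.

To find these changes, we store the neighbors of each vertex in a binary trie, with one record for each prefix that occurs. This supports predecessor and successor searches with $O(\log n)$ lookups. We also store the least neighbor of each nonisolated vertex and the number of isolated vertices. We call all of these the *input records*.

**Higher Levels.** Let $L=\lceil4\log n/H\rceil+1$. For $j<L$, define $J_{j+1}=\Phi(J_j)$, using a separate part of the seed for each level. If all levels are regular, then $J_L$ is empty by Lemma 5.2. A label grows by $O(\log\log n)$ bits per level, so all labels have $O(\log n)$ bits.

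**Memory Layout.** We store the input records and the traces of $J_0,\dots,J_{L-1}$ in the dictionary of Fact 2.3, together with the total number of records. We choose its capacity $R=\tilde O(n+M)$ so that everything fits whenever all levels are regular.

If the records do not fit, we store only the input records and an *overflow* flag. Whether this happens is itself determined by $G$ and the seed. In the overflow state, a query searches $G$ directly and an update recomputes the hierarchy from scratch.

### 6.2 Queries and Updates

**Queries.** To compute an identifier for a vertex $u$, start at the vertex $(u,v)$ of $J_0$, where $v$ is the least neighbor of $u$. Follow pointers until reaching a vertex $x$ in a small component of some $J_j$, and return $(j,\mathrm{name}(x))$. If $u$ is isolated, or the walk reaches $\bot$ or level $L$, return $(-1,u)$.

The operation **Connected** compares two identifiers. To report the number of components, we add the number of isolated vertices to the numbers of small components at all levels. This sum is kept in a counter.

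**Updates.** Insertions and deletions use the same procedure.

> **Algorithm 2: Update$(u,v)$**
>
> 1. Compute the changes to the input records and to $J_0$.
> 2. For $j=0,\dots,L-1$, use Lemma 5.7 to compute the changes to the trace of $J_j$ and to $J_{j+1}$.
> 3. If the new records fit, apply all changes to the dictionary. Otherwise, enter the overflow state.
> 4. Erase the scratch memory.

### 6.3 Cost Analysis

**Theorem 6.1.** *Fix a constant $c$ and an integer $H$ with $\sqrt{\log n\log\log n}\le H\le\log n$. There is a uniquely represented structure for fully dynamic connectivity on $n$ vertices and at most $M$ edges. It is initialized on the empty graph in $\tilde O(n+M)$ time and occupies $\tilde O(n+M)$ words between operations. For each individual operation, the following hold.*

1. *An insertion or deletion takes $2^{O(H)}$ expected time.*
2. *A connectivity query takes $O(\log n/H)$ expected time. It never reports a disconnected pair as connected, and it errs with probability at most $n^{-c}$.*
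3. *The number of components is reported in $O(1)$ expected time, with error probability at most $n^{-c}$.*

*Proof.* After each operation, the stored set of records is a function of $G$ and the seed. By Fact 2.3, so is the memory. This holds for every seed.

Fix one operation, and let $J_j$ and $J_j'$ be the levels before and after it. Call the seed *good* if all these graphs are regular and satisfy the conclusion of Lemma 5.5.

We generate the random values of each level with an independent function from Fact 2.4, taking $k=n+16\lambda HM$. The graphs $J_j$ and $J_j'$ are determined by the functions of the earlier levels. If those levels are regular, the two graphs have at most $16\lambda M$ tokens in total. The values used at level $j$ are then within inverse-polynomial distance of independent values. Lemmas 5.2 and 5.5 and a union bound over the levels show that the seed is good whp. The functions take $\tilde O(n+M)$ space and construction time.

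For every seed, equal identifiers imply connectivity. This follows by applying the first part of Lemma 5.5 at each level. For a good seed, the components of $J_{j+1}$ correspond bijectively to the large components of $J_j$, and $J_L$ is empty. Each nontrivial component of $G$ is therefore represented by a small component at exactly one level. All its vertices receive the same identifier, and it is counted exactly once.

For a good seed, a query makes $O(L)=O(\log n/H)$ lookups. By Lemma 5.6, an update satisfies $\|J_j-J_j'\|=O(B^j)$. By Lemma 5.7, its number of steps is
$$\tilde O(s^2B^L)=2^{O(H+\log n\log\log n/H)}=2^{O(H)}.$$
The dictionary has independent randomness, so each access costs $O(1)$ in expectation.

For an arbitrary seed, each level has at most $(4\lambda)^Ln^2=n^{2+o(1)}$ vertices. Every operation, including one that involves overflow, thus takes polynomially many steps, with an exponent independent of $C$. We make the probability of a bad seed a sufficiently small inverse polynomial. Bad seeds then contribute $O(1)$ to each expectation. ∎

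Taking $H=\lceil\sqrt{\log n\log\log n}\rceil$ gives the bounds in the abstract. Two standard reductions to counting components [2, 6] preserve unique representation.

**Corollary 6.2.** *Bipartiteness can be maintained whp by a uniquely represented structure with $2^{O(\sqrt{\log n\log\log n})}$ expected update time. The same holds for a $(1+\varepsilon)$-approximation of the minimum spanning forest weight, with time and space multiplied by $O(1+\varepsilon^{-1}\log W)$. Here weights lie in $[1,W]$, we have $\varepsilon\le1$, and both $W$ and $1/\varepsilon$ are polynomially bounded.*

*Proof.* A graph is bipartite exactly when its bipartite double cover has twice as many components as it does.

For the second claim, round weights up to powers of $1+\varepsilon$. Use one structure for each $i\ge0$ to maintain the number $k_i$ of components formed by edges of rounded weight at most $(1+\varepsilon)^i$, and put $k_{-1}=n$. By Kruskal's algorithm, the minimum spanning forest of the rounded graph has weight $\sum_i(k_{i-1}-k_i)(1+\varepsilon)^i$. ∎

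## 7 Conclusion

Connectivity in general graphs can be maintained in subpolynomial time by a structure whose memory depends only on the current graph and a seed. Across the range of Theorem 6.1, history independence does not change the asymptotic trade-off between query time and the logarithm of the update time.

Polylogarithmic update time remains open. Changes add over the rounds of one compression, but they multiply over the levels, because each level builds its forest from the shuffled edges of the previous one. It is also open whether the error can be removed, and whether a spanning forest itself can be maintained within the same bounds.

## References

[1] U. Acar, G. Blelloch, R. Harper, J. Vittes and S. Woo. Dynamizing static algorithms, with applications to dynamic trees and history independence. *SODA*, 2004.

[2] K. Ahn, S. Guha and A. McGregor. Analyzing graph structure via linear measurements. *SODA*, 2012.

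[3] A. Ambainis. Quantum walk algorithm for element distinctness. *SIAM J. Comput.*, 2007.

[4] N. Bjørner, A. Blass and Y. Gurevich. Content-dependent chunking for differential compression, the local maximum approach. *J. Comput. Syst. Sci.*, 2010.

[5] G. Blelloch and D. Golovin. Strongly history-independent hashing with applications. *FOCS*, 2007.

[6] B. Chazelle, R. Rubinfeld and L. Trevisan. Approximating the minimum spanning tree weight in sublinear time. *SIAM J. Comput.*, 2005.

[7] M. Cohen, J. Kelner, R. Kyng, J. Peebles, R. Peng, A. Rao and A. Sidford. Solving directed Laplacian systems in nearly-linear time through sparse LU factorizations. *FOCS*, 2018.

[8] Q. De Man, L. Dhulipala, A. Karczmarz, J. Łącki, J. Shun and Z. Wang. Towards scalable and practical batch-dynamic connectivity. arXiv:2411.11781, 2024.

[9] D. Durfee, Y. Gao, G. Goranci and R. Peng. Fully dynamic spectral vertex sparsifiers and applications. *STOC*, 2019.

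[10] D. Eppstein, Z. Galil, G. Italiano and A. Nissenzweig. Sparsification: a technique for speeding up dynamic graph algorithms. *J. ACM*, 1997.

[11] G. Frederickson. Data structures for on-line updating of minimum spanning trees, with applications. *SIAM J. Comput.*, 1985.

[12] M. Fredman and R. Tarjan. Fibonacci heaps and their uses in improved network optimization algorithms. *J. ACM*, 1987.

[13] Y. Hamoudi, A. Tanasa and S. Teganahally Sridhara. Quantum sampling of random spanning trees via amortized data structures. arXiv:2609.40314, 2026.

[14] J. Hartline, E. Hong, A. Mohr, W. Pentney and E. Rocke. Characterizing history independent data structures. *Algorithmica*, 2005.

[15] M. Henzinger and V. King. Randomized fully dynamic graph algorithms with polylogarithmic time per operation. *J. ACM*, 1999.

[16] J. Holm, K. de Lichtenberg and M. Thorup. Poly-logarithmic deterministic fully-dynamic algorithms for connectivity, minimum spanning tree, 2-edge, and biconnectivity. *J. ACM*, 2001.

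[17] S.-E. Huang, D. Huang, T. Kopelowitz, S. Pettie and M. Thorup. Fully dynamic connectivity in $O(\log n(\log\log n)^2)$ amortized expected time. *TheoretiCS*, 2023.

[18] B. Kapron, V. King and B. Mountjoy. Dynamic graph connectivity in polylogarithmic worst case time. *SODA*, 2013.

[19] D. Karger. Random sampling in cut, flow, and network design problems. *Math. Oper. Res.*, 1999.

[20] D. Karger and C. Stein. A new approach to the minimum cut problem. *J. ACM*, 1996.

[21] L. Lovász. On some connectivity properties of Eulerian graphs. *Acta Math. Acad. Sci. Hungar.*, 1976.

[22] S. Meierhans and M. Probst Gutenberg. Dynamic connectivity with expected polylogarithmic worst-case update time. arXiv:2510.08297, 2025.

[23] S. Meierhans, M. Probst Gutenberg and Y.-C. Yeh. Dynamic connectivity, minimum spanning tree, and 2-edge connectivity with polylogarithmic worst-case update time. arXiv:2610.00491, 2026.

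[24] M. Naor and V. Teague. Anti-persistence: history independent data structures. *STOC*, 2001.

[25] A. Pagh and R. Pagh. Uniform hashing in constant time and optimal space. *SIAM J. Comput.*, 2008.

[26] M. Pătrașcu and E. Demaine. Logarithmic lower bounds in the cell-probe model. *SIAM J. Comput.*, 2006.

[27] W. Pugh. Skip lists: a probabilistic alternative to balanced trees. *Commun. ACM*, 1990.

## A Appendix

### A.1 Properties of the Blocked Forest

*Proof of Lemma 4.2.* Consider any moment of the scan, and let $A$ be a small tree. Suppose that an edge already scanned leaves $A$. When it was scanned, its endpoints were in different trees, one of which was contained in $A$ and hence small. The edge would have been added, a contradiction. Thus $A$ spans a component of the graph of scanned edges.

Conversely, any tree inside a small component of that graph is small, so it spans the whole component. Applying these observations just before $e$ is scanned gives the first claim. Applying them at the end of the scan gives the second. ∎

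*Proof of Lemma 4.3.* Let $J'=J+g$, where $g$ has endpoints $u$ and $v$. Add an auxiliary element $*$ to the vertex set. For each edge $e$, let $Z_e$ be the partition whose classes are the small components of $J_{<e}$ and one further class, containing $*$ and all remaining vertices. Define $Z_e'$ from $J'$ in the same way.

By Lemma 4.2, an edge $e$ of $J$ is in $F(J)$ exactly when its endpoints lie in different classes of $Z_e$. The same holds for $J'$ and $Z'_e$. The partition $Z_e$ only becomes coarser as $e$ increases.

The components of $J_{<e}$ and $J'_{<e}$ differ at most by a merge of the components of $u$ and $v$. Hence $Z_e'$ arises from $Z_e$ by merging some, possibly none, of the classes that contain $u$, $v$ and $*$. It follows that $F(J')\setminus F(J)\subseteq\{g\}$.

It also follows that each $e\in F(J)\setminus F(J')$ joins two distinct classes of $Z_e$ among those of $u$, $v$ and $*$. These two classes are merged in all later partitions. This can happen at most twice, so the forests differ in at most three edges.

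Each such $e$ is incident to a small component of $J_{<e}$ that contains $u$ or $v$. Prim's algorithm, started in that component, exhausts it before using an edge that is not in $J_{<e}$. So $e$ is incident to one of the first $s$ vertices reached by Prim's algorithm in $J$ from $u$ or from $v$.

Degrees are at most four, so there are $O(s)$ candidates, including $g$. By Lemma 4.2, each can be tested in both graphs by searches that stop after $s$ vertices. A deletion is the same computation with the roles of $J$ and $J'$ exchanged. ∎

### A.2 Regularity

For the probability estimates, we regard priorities and keys as the first $\ell$ bits of independent uniform real numbers. There are $N\le4\lambda n^2$ tokens. Except with probability $2HN^2\,2^{-\ell}$, no two priorities and no two keys of the same round agree in these bits. In that case the construction coincides with the one that uses the real numbers.

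We therefore analyze the real-valued construction, here and in Appendix A.3. In it there are no ties, and $\pi_h$ permutes the pools uniformly and independently.

*Proof of Lemma 5.2.* We have just bounded the probability that Property 1 fails.

For Property 2, the number of tokens of $X_H$ in a tree $T$ is binomial with mean $4\lambda2^{-H}|T|$. Let $\mu=4\lambda2^{-H}\max(|T|,s)$, so that $\mu\ge4\lambda D$. By Chernoff bounds, the number exceeds $2\mu$ with probability at most $e^{-\mu/3}$. If $T$ is large, the number is below $\mu/2$ with probability at most $e^{-\mu/8}$, and $\mu/2>D$.

For Property 3, condition on $\tau_h$. A pool with more than $7D\ell$ tokens contains $6D\ell$ distinct consecutive nonleaders. Fix any stretch of that length and divide it into $2\ell$ segments of length $3D$. Independently, each segment has its least priority in its middle third with probability $1/3$. The token with that priority is then a leader. So the stretch has no leader with probability at most $(2/3)^{2\ell}\le2^{-\ell}$.

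For Property 4, both $\tau_h$ and $\pi_h\circ\sigma_h$ are independent of the coins of round $h$. A fixed stretch of $\ell$ tokens misses $X_{h+1}$ with probability $2^{-\ell}$.

For Property 5, a fixed stretch misses $X_H$ with probability $(1-2^{-H})^{2^H\ell}\le e^{-\ell}$.

There are $O(HN)$ trees and stretches in total, so a union bound proves regularity whp when $C$ is large enough. Under Property 2, every large tree has a token in $X_H$, so no pointer is $\bot$. Summing Property 2 over the large trees gives
$$|V(\Phi(J))|\le8\lambda2^{-H}|V(J)|\le2^{-H/2}|V(J)|,$$
since $\lambda$ is polylogarithmic and $H\ge\sqrt{\log n}$. ∎

### A.3 Maintaining the Cut Invariant

*Proof of Lemma 5.4.* Let $f=\pi_h\circ\sigma_h$. Call a token $x$ of $K$ a *boundary token* if $x$ and $\sigma_h(x)$ lie on opposite sides of $S$. Since $\sigma_h$ permutes the tokens of $K$ in $X_h$, there are exactly $z$ boundary tokens on each side. They are fixed by the conditioning. The shuffle keeps each token in its tree, so these are also exactly the tokens at which $f$ changes sides.

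**Large Cuts.** Fix $\pi_h$. The $z$ boundary tokens in $S$ and their images under $f$ form $z$ disjoint pairs. Each pair lies in $X_{h+1}$ independently with probability $1/4$, and each such pair contributes one to $c_{h+1}(S)$. By a Chernoff bound, fewer than $z/8$ pairs survive with probability at most $e^{-z/32}$. As $z/8\ge\lambda$, this proves the first claim.

**Small Cuts.** Suppose that $z<8\lambda$. The cycles of $f$ that meet both sides split into $2z$ *runs*, which are maximal stretches of tokens on one side. Each run starts at $f(x)$ for some boundary token $x$, and ends at the next boundary token. Call a run *short* if it has fewer than $\ell$ tokens.

We reveal $\pi_h$ gradually. For each boundary token $x$, in a fixed order, reveal $f(x),f^2(x),\dots$ until a boundary token appears or $\ell-1$ tokens have been revealed. The run that starts at $f(x)$ is short exactly when a boundary token appears.

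This process never evaluates $f$ twice at the same token. A boundary token is used only once, as a starting point. A second evaluation at any other token would require an earlier second evaluation at its unique preimage. Each step therefore reveals $\pi_h$ at a new argument.

There are fewer than $2z\ell<16\lambda\ell\le D/2$ steps in all, and every pool in $K$ has more than $D$ tokens. Each revealed value is thus uniform among at least $D/2$ tokens. It is a boundary token with conditional probability at most $4z/D\le32\lambda/D$.

Consequently, each run is short with probability at most $32\lambda\ell/D$, conditioned on everything revealed for earlier runs. A union bound over sets of $\ell$ runs gives
$$\Pr[\text{at least }\ell\text{ runs are short}]\le(16\lambda)^\ell\left(\frac{32\lambda\ell}{D}\right)^{\ell}=2^{-\ell}.$$

Now reveal the rest of $\pi_h$, and then the coins. A run that is not short loses all its tokens with probability at most $2^{-\ell}$. So, except with probability $(16\lambda+1)2^{-\ell}$, fewer than $\ell$ runs disappear.

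We obtain $\sigma_{h+1}$ from $f$ in two stages. First erase the discarded tokens from the runs that retain a token. This does not change the number of arcs leaving $S$. Then erase the disappearing runs, one at a time. Each is a consecutive stretch on one side, so erasing it lowers the number of arcs leaving $S$ by at most one. Hence $c_{h+1}(S)\ge z-\ell$. ∎

*Proof of Lemma 5.5.* The permutations $\tau_0$ and $\sigma_0$ keep every token within its component of $J$. By induction, so do all $\tau_h$, $\pi_h$ and $\sigma_h$. This proves the first claim.

For the second claim, fix a large component $K$ with $t$ trees. Whp each of them has more than $D$ tokens in $X_H$, and hence in every $X_h$. The tokens of $X_H$ in one tree form a cycle of $\tau_H$. If $t=1$, we are done. Otherwise, it suffices to prove Invariant 5.3 for $h=H$.

Condition on the rounds before $h$ and on the priorities of round $h$. Suppose that the invariant holds for $h$ and that every tree of $K$ has more than $D$ tokens in $X_h$. Both events are determined by the conditioning.

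Form an undirected multigraph on the trees of $K$, with one edge for each arc of $\sigma_h$. The cut $S$ has value $2c_h(S)$, so the minimum cut has value at least $2(\lambda-h\ell)\ge\lambda$. By Fact 2.2, at most $t^{4k}$ cuts have $c_h(S)\le k\lambda$. Lemma 5.4 now bounds the probability that the invariant fails for $h+1$ by
$$t^{32}(16\lambda+1)2^{-\ell}+\sum_{k\ge9}t^{4k}e^{-(k-1)\lambda/32}.$$

Here $t\le n^2$ and $\lambda\ge\ell\ge C\log n$. For large enough $C$, the bound is smaller than any prescribed inverse polynomial. A union bound over rounds and components finishes the proof. ∎

### A.4 Analysis of Updates

*Proof of Lemma 5.6.* Let $d=\|J-J'\|$, and mark the objects of $J'$ with primes. We can pass from $J$ to $J'$ by deleting edges, then deleting and inserting isolated vertices, and then inserting edges. By Lemma 4.3, the two forests differ in at most $3d$ edges. Therefore
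$$\delta(\tau_0,\tau_0')=O(\lambda d),\qquad\delta(\sigma_0,\sigma_0')=O(\lambda d).$$

A coin depends only on the round and the label of its token. In each round, both constructions thus induce on the same set of labels. Lemma 2.1 gives $\delta(\tau_h,\tau_h')=O(\lambda d)$ for every $h$.

Consider a pool $Q$ of $J$ in round $h$. Its *window* is the walk along $\tau_h$ that starts $D$ steps before its leader, traverses $Q$, and ends $D$ steps after the next leader. If every arc of the window belongs to $\tau_h'$, then $Q$ is also a pool of $J'$, in the same order, and $\pi_h'$ agrees with $\pi_h$ on it. The same statement holds with the two graphs exchanged.

Each arc lies in at most three windows. This is clear on a cycle with one pool. On any other cycle, all pools have more than $D$ tokens, so a window stays within its own pool and the two neighboring pools. By Property 3,
$$\delta(\pi_h,\pi_h')\le21D\ell\cdot\delta(\tau_h,\tau_h')=O(D\ell\lambda d).$$

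Lemma 2.1 also gives
$$\delta(\sigma_{h+1},\sigma_{h+1}')\le\delta(\sigma_h,\sigma_h')+\delta(\pi_h,\pi_h').$$
Hence $\delta(\sigma_h,\sigma_h')=O(HD\ell\lambda d)$ for every $h\le H$. The same asymptotic bound holds for the distance between $\Gamma(\tau_H,\sigma_H)$ and $\Gamma(\tau_H',\sigma_H')$.

It remains to restrict to large components. Suppose that a vertex lies in a small component of one graph and a large component of the other. That small component is incident to a changed edge, so there are $O(d)$ such components. By Lemma 4.2 and Property 2, each has at most $8\lambda D$ tokens that survive all rounds. Each such token accounts for $O(1)$ further differences.

We may therefore take $B=O(HD\ell\lambda)=O(H^4\ell^5)=O(\log^9n)$. ∎

*Proof of Lemma 5.7.* We leave the old trace in place and collect the changes in a scratch search tree. Both versions of a table can then be read as soon as its differences have been computed. We first bound the time for regular graphs.

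**Forest and Names.** Apply Lemma 4.3 to the edge changes in the order used in the preceding proof. This takes $\tilde O(s^2d)$ steps and yields the differences in $F$, $\tau_0$ and $\sigma_0$.

A small component of either graph that is not a component of the other contains a changed vertex or an endpoint of a changed edge. Searches from these vertices, stopped after $s$ vertices, find all such components. Let $W$ be the union of these components and the changed vertices. Then $|W|=O(sd)$. We recompute the status and name of each vertex of $W$ by another truncated search, and adjust the number of small components. The total is $\tilde O(s^2d)$ steps.

**Rounds.** Suppose that the differences in $\tau_h$ and $\sigma_h$ are known. By Property 3, the pool of a token can be found in polylogarithmic time in either version. The same holds for its image and preimage under the shuffle. By Property 4, either version of $\tau_{h+1}$ or $\sigma_{h+1}$ can then be evaluated at a token in polylogarithmic time. It therefore suffices to list candidates for the changed entries and to test each one in both versions.

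For each differing arc of $\tau_h$, work in the version that contains it, and list the pool of its tail and the two neighboring pools. By the window argument, these contain all differences in $\pi_h$. Each differing arc of $\sigma_h$ or $\pi_h$ then gives one candidate arc of $\pi_h\circ\sigma_h$.

Next, extend each differing arc of $\tau_h$ or $\pi_h\circ\sigma_h$ in both directions to the nearest surviving tokens, again in the version that contains it. If the cycle closes without a survivor, there is no candidate. By the proof of Lemma 2.1, this lists all differences in $\tau_{h+1}$ and $\sigma_{h+1}$.

After testing, only actual differences are passed to the next round. The proof of Lemma 5.6 bounds their number by $\tilde O(d)$ in each round. All rounds together thus take $\tilde O(d)$ steps. The inverse tables change in the same arcs.

**Pointers and Output.** If $v\notin W$ and the new walk that defines $\mathrm{up}(v)$ uses only old arcs, then the pointer is unchanged. We therefore walk backward from each arc of $\tau_0'\setminus\tau_0$ until we meet a token of $X_H'$ or close the cycle. We recompute the pointers of the vertices encountered and of the vertices in $W$. By Property 5, each walk has length $O(2^H\ell)=O(s)$, so this takes $\tilde O(s^2d)$ steps.

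Finally, every difference between $\Phi(J)$ and $\Phi(J')$ involves a differing arc of $\tau_H$ or $\sigma_H$, or a token of a vertex in $W$. We test these $\tilde O(sd)$ candidates directly.

Regularity was used only to bound the lengths of walks and lists. For any seed, we continue each walk until it reaches its target or closes its cycle. The procedure then remains correct and takes polynomial time. ∎
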